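# The Kolmogorov–Sinai Entropy as the Minimal Growth Rate of the Information Geometric Entropy, with Applications to Correlated Statistical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kolmogorov–Sinai entropy of the geodesic flow of a closed manifold without conjugate points is the smallest mean growth rate of the information geometric entropy, taken over the parametrizations of the universal cover with factorized Fisher density. A corresponding principle holds for all Gaussian and elliptical location–scatter families. For these families the minimum is attained by means, standard deviations and partial correlations, and we compute it in every dimension.

## I. Theoretical background

In the Information Geometric Approach to Chaos (IGAC) [1–3], a partially known system is represented by a point of a statistical manifold, and its expected evolution is a geodesic of the Fisher–Rao metric. The complexity of the evolution is assessed through curvature, Jacobi fields and the information geometric entropy (IGE). The IGE is the logarithm of the time-averaged volume of the parameter box spanned by the geodesic.

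The connection among these indicators rests on solved examples. For $l$ uncorrelated Gaussian variables, the IGE grows as $l\lambda\tau$, where $\lambda$ is the Lyapunov exponent of the Jacobi fields [1,4]. Bivariate and trivariate models with a fixed correlation coefficient were treated in Refs. [5,6], where the correlation multiplies the explored volume by a time-independent factor. Further explicit models appear in Refs. [7,8], an ergodic hierarchy in Ref. [9], and invariance properties of a related qubit measure in Ref. [10]. An information geometric analogue of the Kolmogorov–Sinai (KS) entropy is discussed in Ref. [3]. Cafaro and Ali [1] list the actual relationship between the IGE and the KS entropy as an open problem, and we know of no later theorem relating the two.

We establish such a relationship. The growth rate of the IGE depends on the parametrization, so an unconditional identity is impossible. For two large classes of manifolds, however, the rate is almost surely at least the sum of the positive Lyapunov exponents, and one parametrization achieves equality. We then determine the Lyapunov spectrum and the IGE of models with arbitrarily many variables whose correlations evolve along the geodesic.

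Several ingredients are borrowed. From ergodic theory we use the theorems of Pesin [11], Brin and Katok [12], and Freire and Mañé [13]. The counting in Lemma 1 resembles the converse to the source coding theorem. Lemma 2 combines Moser's theorem on volume forms [14] with a rearrangement in the spirit of Ref. [15]. The convergence of velocities in Theorem 2 follows the pattern of Toda scattering [16]; see Ref. [17] for Toda-type flows on solvable algebras. Gaussian geodesics were integrated by Eriksen [18] and by Calvo and Oller [19], and were put in Lax form by Kobayashi [20].

The next section states and proves the general results.

## II. Indicators of complexity

Throughout, $M$ is a complete Riemannian manifold of dimension $d\ge2$. Every such manifold is statistical: given a Nash isometric embedding $\iota$, the normal distributions with mean $\iota(\theta)$ and unit covariance have the prescribed Fisher–Rao metric.

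We write $SM$ for the unit tangent bundle, $\phi_t$ for the geodesic flow, $m$ for the invariant Liouville measure, and $\gamma_w$ for the geodesic with initial velocity $w$. "Almost every" (a.e.) refers to $m$. The Lyapunov exponents of $w$ are the exponential growth rates of $(|J|^2+|\nabla_tJ|^2)^{1/2}$ over Jacobi fields $J$ along $\gamma_w$. We denote by $h(w)$ the sum of the positive exponents, counted with multiplicity.

### A. Information geometric entropy

Call a chart $\theta$ *admissible* if it maps $M$ diffeomorphically onto a product of open intervals and its Fisher density factorizes as $\sqrt{\det g}=\prod_j\rho_j(\theta^j)$. These are the hypotheses of the working formula for the IGE in Ref. [1]. The coordinates $u^j=\int\rho_j\,d\theta^j$ have unit density, so the volume of the box and the IGE are

$$
V_w(t)=\prod_{j=1}^d\big|u^j(\gamma_w(t))-u^j(\gamma_w(0))\big|,\qquad
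\mathcal S_w(\tau)=\log\Big[\frac1\tau\int_0^\tau V_w(t)\,dt\Big]. \tag{1}
$$

For a.e. $w$ all $du^j(w)$ are nonzero. Then $V_w(t)>0$ for small $t>0$, and $\liminf\mathcal S_w(\tau)/\tau\ge0$.

We consider two classes of manifolds.

**(A)** $M$ is the universal cover of a closed manifold $N$ without conjugate points.

**(B)** $M$ is a simply connected Lie group with a left-invariant metric of *Iwasawa type*. This means that its Lie algebra is an orthogonal sum $\mathfrak a\oplus\mathfrak n$ of an abelian subalgebra and a nonzero nilpotent ideal, that $\mathrm{ad}_H$ is symmetric for every $H\in\mathfrak a$, and that $\mathrm{ad}_{H_0}$ is positive definite on $\mathfrak n$ for some $H_0\in\mathfrak a$.

**Theorem 1.** *Let $M$ belong to class (A) or (B). In every admissible chart,*

$$
\liminf_{\tau\to\infty}\frac{\mathcal S_w(\tau)}{\tau}\ge h(w)\quad\text{for a.e. }w. \tag{2}
$$

*There is an admissible chart in which $\mathcal S_w(\tau)/\tau\to h(w)$ for a.e. $w$. In class (A), the KS entropy of the geodesic flow of $N$ for the normalized Liouville measure is therefore*

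$$
h_{\rm KS}=\min_{\text{admissible charts}}\ \frac1{m(\mathcal F)}\int_{\mathcal F}\limsup_{\tau\to\infty}\frac{\mathcal S_w(\tau)}{\tau}\,dm(w), \tag{3}
$$

*where $\mathcal F\subset SM$ is a fundamental domain.*

The proof occupies the rest of this section. It rests on two lemmas that need no curvature assumption. The first shows that geodesics which spread out must span large boxes.

**Lemma 1.** *Let $E\subset SM$ be a bounded Borel set and let $\chi>0$. Suppose that there are $C$ and $k_0$ such that, for all integers $k\ge k_0$ and all Borel sets $Z\subset M$,*

$$
\int_k^{k+1}m\{w\in E:\gamma_w(t)\in Z\}\,dt\le Ce^{-\chi k}\operatorname{vol}Z. \tag{4}
$$

*Then $\liminf\mathcal S_w(\tau)/\tau\ge\chi$ for a.e. $w\in E$, in every admissible chart.*

*Proof.* By countable exhaustion we may assume that $|du^j|\ge2c>0$ on $E$ for every $j$. Choose $\delta\in(0,1)$ so that $|du^j(\phi_sw)|\ge c$ for $w\in\bar E$ and $|s|\le\delta$.

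We first show that the sides of the box are rarely short. Let $I$ be the measure of the set of pairs $(w,t)\in E\times[k,k+1]$ whose $j$-th side is at most $\eta$. Substitute $w=\phi_sw'$ and $t=t'-s$, use the invariance of $m$, and average over $s\in[0,\delta]$. With $E'=\bigcup_{0\le s\le\delta}\phi_{-s}\bar E$, this gives

$$
I\le\frac1\delta\int_{E'}\int_k^{k+2}\Big|\big\{s\in[0,\delta]:|u^j(\gamma_{w'}(t'))-u^j(\gamma_{w'}(s))|\le\eta\big\}\Big|\,dt'\,dm(w')\le\frac{4m(E')}{c\delta}\,\eta. \tag{5}
$$

The last inequality holds because $s\mapsto u^j(\gamma_{w'}(s))$ is monotone on $[0,\delta]$, with slope at least $c$ in absolute value.

Fix $\varepsilon\in(0,\chi)$, and call $(w,t)\in E\times[k,k+1]$ *bad* if $V_w(t)\le e^{(\chi-\varepsilon)k}$. By Eq. (5), the pairs with some side shorter than $k^{-2}$ have measure $O(k^{-2})$. Since $u$ is bounded on the base points of $E$, every other bad pair has $\gamma_w(t)$ in

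$$
Z_k=\Big\{\prod_j(1+|u^j|)\le L_k\Big\},\qquad L_k=C'k^{2d}e^{(\chi-\varepsilon)k}.
$$

For any $p>1$,

$$
\operatorname{vol}Z_k\le L_k^p\int_{\mathbb R^d}\prod_j(1+|u^j|)^{-p}\,du=C_pL_k^p.
$$

Choose $p$ with $p(\chi-\varepsilon)<\chi$. By Eq. (4), the measures of the sets of bad pairs are summable in $k$. Hence, for a.e. $w\in E$ and all large $k$, fewer than half of the times in $[k,k+1]$ are bad. It follows that $\int_k^{k+1}V_w\,dt\ge\frac12e^{(\chi-\varepsilon)k}$. Let $\varepsilon\to0$ along a sequence. ∎

The second lemma turns a confinement of geodesics into a chart.

**Lemma 2.** *Let $M$ be diffeomorphic to $\mathbb R^d$ and have infinite volume. Let $Y_1\subset Y_2\subset\cdots$ be compact sets with null boundaries whose interiors cover $M$, and put $y_j=1+\operatorname{vol}Y_j$. There is an admissible chart such that, for a.e. $w$, all $j$ and all $\tau\ge1$,*

$$
\gamma_w([0,\tau])\subset Y_j\quad\Longrightarrow\quad\int_0^\tau V_w\,dt\le C_w(\tau y_j+\tau^2). \tag{6}
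$$

*Proof.* Identify $M$ with $\mathbb R^d$. We may assume that the volume density is $1$ near the origin. To arrange this, replace $z^1$ by $\int_0^{z^1}\tilde\rho\,dz^1$, where $\tilde\rho>0$ equals the density near the origin and equals $1$ outside a compact set.

Choose strictly increasing Euclidean balls $D_j$, centered at the origin, with $Y_j\subset\operatorname{int}D_j$. Put $Y_0=D_0=\emptyset$ and

$$
\ell(z)=\min\{j:z\in Y_j\},\qquad L(z)=\max\{\ell(z'):|z'|\le|z|+1\}.
$$

Both functions are bounded on compact sets.

*Step 1: sorting.* In each open set $\operatorname{int}Y_j\setminus Y_{j-1}$ choose finitely many disjoint closed Euclidean balls, of diameter less than $1/4$ and avoiding the origin. Call $j$ their level. Enumerate all these balls as $C_i$, with levels $\ell_i$; the family is locally finite. By Vitali's covering theorem, the balls can be chosen so that $W=M\setminus\bigcup_iC_i$ satisfies

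$$
\int_Wy_{L(z)}\,d\mathrm{vol}(z)\le1. \tag{7}
$$

Pick interior points $p_i\in C_i$ on pairwise distinct rays from the origin. Join $p_i$, by an outward radial segment, to a point of $\operatorname{int}D_{\ell_i}\setminus D_{\ell_i-1}$. These segments are disjoint and locally finite. They therefore have disjoint, locally finite neighborhoods $T_i\subset D_{\ell_i}$ on which $|z|>|p_i|-1/4$.

Flowing along the segments gives a diffeomorphism $G_1$, supported in the $T_i$, that carries a small ball around $p_i$ into $D_{\ell_i}\setminus D_{\ell_i-1}$. Another diffeomorphism $G_0$ shrinks each $C_i$ into that small ball. We take $G_0$ supported in disjoint neighborhoods of the $C_i$ of diameter less than $1/2$. All supports can be kept away from the origin.

Put $G=G_1\circ G_0$ and $B_j=G^{-1}(D_j)$. The set $B_j$ contains the balls of level at most $j$ and misses all the others. Also $\operatorname{vol}W\le1$ by Eq. (7). Hence

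$$
Y_j\setminus W\subset B_j,\qquad\operatorname{vol}B_j\le y_j,\qquad z\in B_{L(z)}\ \text{ for all }z. \tag{8}
$$

To check the last assertion, let $z'=G_0(z)$, so that $|z'|\le|z|+1/2$. If $z'\in T_i$, then $|p_i|<|z|+1$, so $\ell_i\le L(z)$ and $G(z)\in T_i\subset D_{L(z)}$. Otherwise $G(z)=z'\in D_{\ell(z')}\subset D_{L(z)}$.

*Step 2: straightening.* Write $G_*\mathrm{vol}=f(r,\vartheta)\,dr\,d\vartheta$ in polar coordinates; then $f=r^{d-1}$ for small $r$. Moser's construction [14] gives diffeomorphisms $\Theta_r$ of the sphere that carry $f(r,\vartheta)\,d\vartheta$ to a constant multiple $c(r)\,d\vartheta$. They depend smoothly on $r$ and equal the identity for small $r$.

Define $R(r)$ by $R^d=d\int_0^rc$. Because the volume is infinite, $(r,\vartheta)\mapsto(R(r),\Theta_r(\vartheta))$ is a diffeomorphism of $\mathbb R^d$. Its composition with $G$ is a chart $u:M\to\mathbb R^d$ of unit density that maps each $B_j$ onto a centered round ball. Equations (7) and (8) now give

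$$
|u|^d\le Cy_j\ \text{ on }Y_j\setminus W,\qquad\int_W|u|^d\,d\mathrm{vol}<\infty.
$$

*Step 3: the bound.* By the invariance of $m$,

$$
\int_{SM}\int_0^\infty\frac{(\mathbf 1_W|u|^d)(\gamma_w(t))}{(1+t)^2}\,dt\,dm(w)<\infty.
$$

So for a.e. $w$, the times spent in $W$ contribute $O(\tau^2)$ to $\int_0^\tau|u(\gamma_w(t))|^d\,dt$. Since $V_w(t)\le C_w(1+|u(\gamma_w(t))|^d)$, Eq. (6) follows. ∎

### B. Curvature

We now prove Theorem 1 for class (A), which includes the universal covers of all closed manifolds of nonpositive curvature. In this class every exponential map of $M$ is a diffeomorphism.

Along each geodesic there is an unstable Green tensor $\mathcal J_w(t)$. This is a nonsingular matrix solution of the normal Jacobi equation, with $\mathcal J_w(0)=I$, for which $\mathcal J_w'\mathcal J_w^{-1}=U(\phi_tw)$ is symmetric. The operator $U$ is bounded and measurable on $SN$. We use three known results, in which averages are taken over $SN$ with the normalized Liouville measure.

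1. The average of $h$ is $h_{\rm KS}$ [11].
2. The average of $\operatorname{tr}U$ is $h_{\rm KS}$ [13].
3. Let $\mathcal B_k(w)$ be the set of vectors whose orbits stay $\delta$-close to that of $w$ at the times $0,1,\dots,k$. There is a function $h_{\rm loc}\ge0$ with average $h_{\rm KS}$ such that, for every $\delta>0$ and a.e. $w$, $\limsup_k-k^{-1}\log m(\mathcal B_k(w))\le h_{\rm loc}(w)$ [12].

*Lower bound.* Let $\psi(w)$ be the Birkhoff average of $\operatorname{tr}U$, which is the growth rate of $\det\mathcal J_w$. The Jacobi tensor with initial value $0$ and initial derivative $I$ is

$$
\mathcal A_w(t)=\mathcal J_w(t)\int_0^t(\mathcal J_w^{T}\mathcal J_w)^{-1}\,ds.
$$

The determinant of the integral increases with $t$, so $\liminf t^{-1}\log\det\mathcal A_w(t)\ge\psi(w)$.

Let $E$ consist of the $w$ in a bounded set for which $\det\mathcal A_w(t)\ge e^{\chi t}$ for all $t\ge k_0$. In polar coordinates about any point, the volume element is $\det\mathcal A_w(t)\,dt\,dw$, and the polar map is injective. Integrating over the base point gives Eq. (4). We apply Lemma 1 for all rational $\chi>0$, all $k_0$, and an exhaustion by bounded sets. This yields $\liminf\mathcal S_w(\tau)/\tau\ge\psi(w)$ a.e. in every admissible chart.

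*Upper bound.* Fix $\delta<1/2$ so small that the sets $\mathcal B_k(w)$ in $SM$ project bijectively onto those in $SN$. Fix $o\in M$, and let $P_{k,j}$ be the set of $w$ based within distance $\sqrt j$ of $o$ for which $m(\mathcal B_k(w))\ge e^{-j}$.

Take a maximal subset of $P_{k,j}$ whose sets $\mathcal B_k$ are disjoint. Metric balls in $M$ have at most exponential volume, so this subset has at most $e^{j+C\sqrt j}$ elements. By maximality, all segments $\gamma_w([k,k+1])$ with $w\in P_{k,j}$ lie in a union $Z_{k,j}$ of that many closed balls of radius $2$. Put

$$
Y_j=\bar B(o,\sqrt j)\ \cup\ \bigcup_{i\le j}\ \bigcup_{k\le i^2}Z_{k,i}.
$$

These sets satisfy the hypotheses of Lemma 2, and $y_j\le e^{j+o(j)}$.

For a.e. $w$ and every $\chi>h_{\rm loc}(w)$, we have $w\in P_{k,\lceil\chi k\rceil}$ for all large $k$. Hence $\gamma_w([0,\tau])\subset Y_{\lceil\chi\tau\rceil}$ for all large $\tau$. In the chart given by Lemma 2, Eq. (6) shows that $\limsup\mathcal S_w(\tau)/\tau\le h_{\rm loc}(w)$ a.e.

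*Identification of the rate.* The two bounds imply $\psi\le h_{\rm loc}$ a.e. Also $\psi\le h$ a.e., because $\det\mathcal J_w$ is at most the volume expansion of the graph of $U(w)$ under $d\phi_t$. All three functions have average $h_{\rm KS}$, so they coincide a.e. This proves Theorem 1 for class (A). ∎

The absence of conjugate points cannot be dropped. The two-torus carries smooth metrics with Bernoulli geodesic flow [21], for which $h_{\rm KS}>0$. Its universal cover has quadratic volume growth. Lemma 2, applied to the balls $Y_j=\bar B(o,j)$, then gives a chart with $\mathcal S_w(\tau)\le2\log\tau+O(1)$.

### C. Jacobi fields

We turn to class (B), where no assumption on conjugate points is made. Choose an orthonormal basis $e_i$ of $\mathfrak n$ with $[H,e_i]=\alpha_i(H)e_i$ for $H\in\mathfrak a$, and put $\alpha=\sum_i\alpha_i$.

Left translation identifies the velocity of a geodesic with a vector $v=H+X$, where $H\in\mathfrak a$ and $X=\sum_iX_ie_i\in\mathfrak n$. It obeys the Euler–Arnold equation $\dot v=F(v)$, where $\langle F(v),y\rangle=\langle v,[v,y]\rangle$. In components,

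$$
\langle\dot H,H'\rangle=-\sum_i\alpha_i(H')X_i^2\quad(H'\in\mathfrak a),\qquad\dot X=\mathrm{ad}_HX+Q(X), \tag{9}
$$

with $\langle Q(X),y\rangle=\langle X,[X,y]\rangle$ for $y\in\mathfrak n$. Since all brackets are orthogonal to $\mathfrak a$, we also have

$$
F(H+z)=\mathrm{ad}_Hz+F(z)\qquad\text{for }H\in\mathfrak a\text{ and all }z. \tag{10}
$$

**Theorem 2.** *Let $M$ belong to class (B).*

*(a) Along every geodesic, $v(t)$ converges exponentially to some $H_\infty\in\mathfrak a$.*

*(b) The Lyapunov exponents of every geodesic are the numbers $\pm\alpha_i(H_\infty)$, together with $2\dim\mathfrak a$ zeros.*

*(c) For a.e. initial direction at any point, $\alpha_i(H_\infty)<0$ for all $i$. For these directions $h=-\alpha(H_\infty)$.*

*Proof.* (a) The speed $|v|$ is constant. Equation (9) with $H'=H_0$ gives $\int_0^\infty|X|^2dt<\infty$. Thus $H$ converges to some $H_\infty$, and $X\to0$ because $\dot X$ is bounded.

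Split $\mathfrak n=\mathfrak n_+\oplus\mathfrak n_0\oplus\mathfrak n_-$ according to the sign of $\alpha_i(H_\infty)$. Let $\kappa>0$ be a lower bound for the nonzero $|\alpha_i(H_\infty)|$. As $[\mathfrak n_0,\mathfrak n_\pm]\subset\mathfrak n_\pm$, the components $Q(X)_\pm$ vanish for $X\in\mathfrak n_0$. They are therefore $O(|X|(|X_+|+|X_-|))$. Writing $q_\pm=|X_\pm|^2$, we obtain for large $t$

$$
\dot q_+\ge2\kappa q_+-\tfrac\kappa2(q_++q_-),\qquad\dot q_-\le-2\kappa q_-+\tfrac\kappa2(q_++q_-).
$$

So $q_+-q_-$ is eventually nondecreasing and tends to $0$. This forces $q_+\le q_-$, and then $\dot q_-\le-\kappa q_-$. Finally, $|v|=|H_\infty|$ and Eq. (9) give

$$
|v-H_\infty|^2=2\langle H_\infty,H_\infty-H\rangle=-2\sum_i\alpha_i(H_\infty)\int_t^\infty X_i^2\,ds=O(e^{-\kappa t}). \tag{11}
$$

(b) Let $\xi$ be the left translate of a Jacobi field $J$ to the Lie algebra, and let $\zeta$ be the corresponding variation of $v$. Then

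$$
\dot\xi=\zeta-[v,\xi],\qquad\dot\zeta=DF(v)\zeta.
$$

The covariant derivative $\nabla_tJ$ corresponds to $\zeta+\nabla_\xi v$, so $|\xi|+|\zeta|$ is uniformly equivalent to $|J|+|\nabla_tJ|$. By part (a) and Eq. (10), the coefficient matrix converges to

$$
\begin{pmatrix}-\mathrm{ad}_{H_\infty}&I\\0&\mathrm{ad}_{H_\infty}\end{pmatrix}.
$$

By Perron's theorem [22, Ch. X], the exponents of a linear system with convergent coefficients exist and are the real parts of the eigenvalues of the limit, with multiplicities. This proves (b).

(c) We allow all speeds in this argument. Fix a pattern of signs $+,0,-$ for the $\alpha_i$, not all negative. Fix also a compact set $K\subset\mathfrak a$ of vectors with that pattern. Let $\kappa$ be a lower bound for the nonzero $|\alpha_i|$ on $K$, and let $\Pi$ be the orthogonal projection onto $\mathfrak n_-$.

If $v\to H\in K$, then by Eq. (11) the difference $z=v-H$ has finite norm $\|z\|=\sup_{t\ge0}e^{\kappa t/4}|z(t)|$. Equation (10) and variation of constants give

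$$
z(t)=e^{t\,\mathrm{ad}_H}\Pi z(0)+\int_0^te^{(t-s)\mathrm{ad}_H}\Pi F(z(s))\,ds-\int_t^\infty e^{(t-s)\mathrm{ad}_H}(1-\Pi)F(z(s))\,ds.
$$

The two kernels are bounded by $e^{-\kappa(t-s)}$ and by $1$, respectively. Their Lipschitz constants in $H$ are at most $C|t-s|$ times the same bounds. Since $F$ is quadratic, two such solutions with norms at most $\varepsilon\le1$ satisfy

$$
\|z-\tilde z\|\le|\Pi z(0)-\Pi\tilde z(0)|+C|H-\tilde H|+C\varepsilon\|z-\tilde z\|.
$$

For small $\varepsilon$, the initial value $v(0)$ of such a solution is thus a Lipschitz function of $(H,\Pi z(0))\in\mathfrak a\oplus\mathfrak n_-$. This space has dimension less than $d$, so these initial values form a null set.

By Eq. (11), every solution with limit in $K$ lies in this null set at some integer time. Countably many sets $K$ cover all the excluded patterns. The exceptional velocities therefore form a null set. That set is a cone, so it also meets the unit sphere in a null set. ∎

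*Proof of Theorem 1 for class (B).* Left translation identifies $SM$ with $M\times S^{d-1}$, and $m$ with the product of $\mathrm{vol}$ and the spherical measure $\varsigma$. Let $f_t$ be the flow of $F$ on the sphere. In Eq. (9), $\operatorname{div}Q=\operatorname{tr}\mathrm{ad}_X=0$, so $\operatorname{div}F=\alpha(H)$. Since $|v|$ is conserved, the Jacobian of $f_t$ is $\exp\int_0^t\alpha(H)\,ds$.

Let $D$ be the set of unit velocities for which this Jacobian is at most $e^{-\chi t}$ for all $t\ge k_0$. Let $E=K\times D$, with $K\subset M$ compact. For $t\ge k_0$, the invariance of $m$ gives

$$
m\{w\in E:\gamma_w(t)\in Z\}\le\operatorname{vol}(Z)\,\varsigma(f_tD)\le Ce^{-\chi t}\operatorname{vol}Z.
$$

By Theorem 2, a.e. velocity with $h>\chi$ belongs to such a set $D$ for some $k_0$. Lemma 1 now gives Eq. (2).

For the optimal chart, write the points of $M$ as $\nu e^a$, with $\nu\in\exp\mathfrak n$ and $a\in\mathfrak a$. Up to a constant, the volume element is $e^{-\alpha(a)}\,d\nu\,da$, where $d\nu$ is Lebesgue measure in exponential coordinates. Along a geodesic, $\dot a=H$ and $\nu^{-1}\dot\nu=e^{\mathrm{ad}_a}X$. By Theorem 2, for a.e. $w$,

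$$
a(t)-tH_\infty\ \text{ and }\ \nu(t)\ \text{ converge as }t\to\infty. \tag{12}
$$

Use exponential coordinates for $\nu$, and linear coordinates on $\mathfrak a$ one of which is $\alpha$. This chart is admissible. Equation (12) gives $V_w(t)=O(t^{\dim\mathfrak a-1}e^{h(w)t})$, which together with Eq. (2) completes the proof. ∎

The next section evaluates the optimal rate for specific statistical models.

## III. Applications

In this section all geodesics have unit Fisher–Rao speed, and $n$ is the number of microvariables.

We use one observation repeatedly. Let $f$ be a coordinate function that converges along a.e. geodesic, with limit $f_\infty(w)$. Then

$$
f_\infty(w)\ne f(\gamma_w(0))\quad\text{for a.e. }w. \tag{13}
$$

Indeed, $f_\infty$ is constant along orbits. On a.e. orbit, $df(\phi_sw)\ne0$ for a.e. $s$, so $f(\gamma_w(s))=f_\infty(w)$ only for a null set of times $s$. Fubini's theorem and the invariance of $m$ give Eq. (13).

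### A. Uncorrelated Gaussian statistical models

The line element is

$$
ds^2=\sum_{k=1}^n\frac{d\mu_k^2+2\,d\sigma_k^2}{\sigma_k^2}.
$$

This is a product of affine groups of the line, and it is of Iwasawa type with $a_k=\log\sigma_k$. By Eq. (12), along a.e. geodesic the means converge and $\sigma_k\sim c_ke^{-\kappa_kt}$. Here $\kappa_k>0$ and $2\sum_k\kappa_k^2=1$.

The Fisher density is proportional to $\prod_k\sigma_k^{-2}$. Using Eq. (13), we obtain

$$
\lim_{\tau\to\infty}\frac{\mathcal S_w(\tau)}\tau=h(w)=\sum_k\kappa_k\le\sqrt{n/2}. \tag{14}
$$

The law $\mathcal S\sim l\lambda\tau$ of Refs. [1,4] is the case of $l=n$ equal exponents. Theorem 1 adds that no admissible reparametrization can lower this rate.

### B. Correlated elliptical statistical models

Consider a family

$$
p(x|\mu,\Sigma)=(\det\Sigma)^{-1/2}f\big((x-\mu)^T\Sigma^{-1}(x-\mu)\big)
$$

with finite, nondegenerate Fisher information. All entries of $\mu\in\mathbb R^n$ and of the positive definite matrix $\Sigma$ are macrovariables. The Gaussian and Student families are examples. Affine invariance forces the line element to be [23]

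$$
ds^2=c_0\,d\mu^T\Sigma^{-1}d\mu+c_1\operatorname{tr}\big[(\Sigma^{-1}d\Sigma)^2\big]+c_2\big(\operatorname{tr}\Sigma^{-1}d\Sigma\big)^2. \tag{15}
$$

The curvature need not have a sign. For Gaussians with $n\ge2$, the sectional curvatures fill the interval $[-1,2/7]$ [24].

Write $\Sigma=LL^T$, with $L$ lower triangular and $L_{ii}>0$. This identifies the manifold with the group of maps $x\mapsto Lx+\mu$, and the metric is left-invariant. Let $\mathfrak a$ consist of the matrices $\operatorname{diag}(H_1,\dots,H_n)$. Let $\mathfrak n$ consist of the translations and the strictly lower triangular matrices.

For the metric (15), the standard basis vectors of $\mathfrak n$ are orthogonal to each other and to $\mathfrak a$. They are eigenvectors of $\mathrm{ad}_H$, with eigenvalues $H_i$ and $H_i-H_j$ for $i>j$. These are all positive when $0<H_1<\dots<H_n$, so the model belongs to class (B).

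By Theorem 2, a.e. geodesic has $H_\infty=-\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ with $0<\kappa_1<\dots<\kappa_n$. Its positive exponents are the $\kappa_i$ and the differences $\kappa_i-\kappa_j$ with $i>j$. Hence

$$
h=\sum_i\kappa_i+\sum_{i>j}(\kappa_i-\kappa_j)=\sum_{j=1}^n(2j-n)\kappa_j. \tag{16}
$$

We now introduce the usual statistical parameters. For $j\le i$, put $R_{ij}=\sum_{k=j}^iL_{ik}^2$, and define

$$
\sigma_i=\sqrt{R_{i1}},\qquad r_{ij}=L_{ij}/\sqrt{R_{ij}}\quad(j<i).
$$

Computed from $\Sigma$, the number $\sigma_i$ is the standard deviation of $x_i$, and $r_{ij}$ is the partial correlation of $x_i$ and $x_j$ given $x_1,\dots,x_{j-1}$. These parameters range freely over $\sigma_i>0$ and $|r_{ij}|<1$; compare Ref. [25].

**Theorem 3.** *For every $n$ and every family (15), the chart $(\mu_i,\sigma_i,r_{ij})$ is admissible and attains the minimum in Theorem 1. More precisely, for a.e. $w$ there is a constant $c(w)$ such that*

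$$
\mathcal S_w(\tau)=\tau\sum_{j=1}^n(2j-n)\kappa_j-\log\tau+c(w)+o(1). \tag{17}
$$

*Proof.* The volume element is the left Haar measure, proportional to $\prod_iL_{ii}^{-(i+1)}\,d\mu\,dL$. The variables $(\sigma_i,r_{i1},\dots,r_{i,i-1})$ are spherical coordinates for the $i$-th row of $L$. Their Jacobian is

$$
\sigma_i^{i-1}\prod_{j<i}(1-r_{ij}^2)^{(i-j-2)/2},
$$

and $L_{ii}=\sigma_i\prod_{j<i}(1-r_{ij}^2)^{1/2}$. The Fisher density is therefore proportional to

$$
\prod_i\sigma_i^{-2}\prod_{j<i}(1-r_{ij}^2)^{-(j+3)/2}, \tag{18}
$$

which factorizes.

Write $L=Te^a$, with $T$ unit lower triangular, so that $\nu=(\mu,T)$. By Eq. (12), the quantities $\mu$, $T$ and $a_j+\kappa_jt$ converge along a.e. geodesic. Left translation by $\exp\mathfrak n$ multiplies the limit of $\nu$ by an arbitrary element of that group. Fubini's theorem therefore shows that $T_{ij}(\infty)\ne0$ for a.e. $w$ and all $j\le i$.

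Since the $\kappa_j$ increase strictly, $R_{ij}\sim C_{ij}e^{-2\kappa_jt}$ with $C_{ij}>0$. In particular, $\sigma_i\to0$ and $1-r_{ij}^2=R_{i,j+1}/R_{ij}\to0$.

By Eq. (18), the sides of the box in the directions $\sigma_i$ and $r_{ij}$ are asymptotic to positive multiples of $\sigma_i^{-1}$ and $(1-r_{ij}^2)^{-(j+1)/2}$. For fixed $i$, the product of these expressions telescopes:

$$
R_{i1}^{-1/2}\prod_{j<i}\Big(\frac{R_{ij}}{R_{i,j+1}}\Big)^{(j+1)/2}=R_{ii}^{-i/2}\prod_{j<i}R_{ij}^{1/2}\sim C_i\exp\Big[t\Big(\kappa_i+\sum_{j<i}(\kappa_i-\kappa_j)\Big)\Big].
$$

By Eq. (13), the sides in the directions $\mu_i$ have positive limits. Multiplying over $i$ and using Eq. (16), we find $V_w(t)\sim C_we^{ht}$ with $C_w>0$. Integration in time gives Eq. (17). ∎

### C. Correlated Gaussian statistical models

For Gaussians, $(c_0,c_1,c_2)=(1,\tfrac12,0)$ in Eq. (15). The rate can then be read off the initial data. Let $\omega_1\le\dots\le\omega_n$ be the eigenvalues at $t=0$ of

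$$
(\Sigma^{-1}\dot\Sigma)^2+2\Sigma^{-1}\dot\mu\dot\mu^T. \tag{19}
$$

This matrix also enters the explicit geodesics of Ref. [19].

**Theorem 4.** *For a.e. Gaussian geodesic, the rate in Eq. (17) is*

$$
h=\frac12\sum_{j=1}^n(2j-n)\sqrt{\omega_j}. \tag{20}
$$

*For $n\ge2$ it satisfies the sharp bounds*

$$
\sqrt{\frac n2}<h<\sqrt{\frac{n(n+1)(n+2)}{12}}. \tag{21}
$$

*If the initial direction is uniformly distributed, then in probability as $n\to\infty$,*

$$
n^{-3/2}h\to\frac{4\sqrt2\,(64-15\pi)}{45\pi^2}\approx0.215. \tag{22}
$$

*Proof.* The geodesic equations are [26]

$$
\ddot\mu=\dot\Sigma\Sigma^{-1}\dot\mu,\qquad\ddot\Sigma=\dot\Sigma\Sigma^{-1}\dot\Sigma-\dot\mu\dot\mu^T.
$$

Put $b=L^{-1}\dot\mu$ and $L^{-1}\dot L=\frac12B+\Omega$, with $B$ symmetric and $\Omega$ antisymmetric. The equations become

$$
\dot b=\tfrac12Bb-\Omega b,\qquad\dot B=[B,\Omega]-bb^T.
$$

It follows that $\Phi=B^2+2bb^T$ obeys $\dot\Phi=[\Phi,\Omega]$, so its spectrum is conserved. The matrix $\Phi$ is conjugate to (19), and it converges to $4H_\infty^2$. Hence $\omega_j=4\kappa_j^2$, and Eq. (20) follows from Eq. (16).

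Unit speed means $\sum_j\kappa_j^2=1/2$. Therefore

$$
\frac n2=\Big(\sum_j\kappa_j\Big)^2+\sum_{i>j}(\kappa_i-\kappa_j)^2<h^2,
$$

with equality approached as the $\kappa_j$ become equal. For the upper bound, discard the terms with $2j\le n$ in Eq. (16) and apply the Cauchy–Schwarz inequality, using

$$
\sum_{2j>n}(2j-n)^2=\frac{n(n+1)(n+2)}6.
$$

The inequality is strict because $\kappa_1>0$. Equality is approached as $\kappa_j$ becomes proportional to $\max(2j-n,0)$.

Every unit-speed list $0<\kappa_1<\dots<\kappa_n$ is realized by a constant velocity in $\mathfrak a$, and the right side of Eq. (20) is continuous in $w$. Both bounds are thus approached on sets of positive measure.

A uniform direction is $(b,B)/R$, where $b$ is standard normal, $B$ is a Gaussian orthogonal matrix with off-diagonal variance $1$, and $R^2=|b|^2+\frac12\operatorname{tr}B^2$. We have $R/n\to1/\sqrt2$ in probability. Let $s_1\le\dots\le s_n$ be the square roots of the eigenvalues of $(B^2+2bb^T)/n$, so that $\kappa_j=\sqrt n\,s_j/(2R)$.

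By Wigner's theorem [27] and rank-one interlacing, the empirical law of the $s_j$ converges to the density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$. Its second moments converge as well, since $n^{-1}\sum_js_j^2=2R^2/n^2\to1$. Equation (16) then gives

$$
n^{-3/2}h\to\frac{\mathbb E|s-s'|}{2\sqrt2},
$$

where $s$ and $s'$ are independent with that density. Let $P$ be their distribution function. The substitution $s=2\sin\vartheta$ gives $P=(2\vartheta+\sin2\vartheta)/\pi$, and hence

$$
\mathbb E|s-s'|=4\,\mathbb E[sP(s)]-2\,\mathbb Es=\frac{1024}{45\pi^2}-\frac{16}{3\pi}.
$$

This proves Eq. (22). ∎

The lower bound in Eq. (21) equals the upper bound in Eq. (14). Thus, at the same speed and with the same number of microvariables, almost every geodesic of the full Gaussian model has a larger IGE rate than any geodesic of the uncorrelated model. By Theorem 1, no admissible reparametrization of the full model removes this gap. Fixed correlations only rescale the explored volume in the models of Refs. [5,6], whereas evolving correlations raise its exponent, typically from order $n^{1/2}$ to order $n^{3/2}$.

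### D. Dependence on the parametrization

The inequality in Eq. (2) can be strict for a natural chart. In the modified Cholesky parameters $(\mu,T,a)$ of an elliptical model, the Fisher density is proportional to $\prod_je^{-(2j-n)a_j}$, so this chart is admissible. Equations (12) and (13) give, for a.e. $w$,

$$
\lim_{\tau\to\infty}\frac{\mathcal S_w(\tau)}\tau=\sum_{2j>n}(2j-n)\kappa_j=h(w)+\sum_{2j<n}(n-2j)\kappa_j.
$$

This exceeds $h(w)$ whenever $n\ge3$.

Even the flat plane admits linear growth. For $c>0$, the chart $(z^1+\cosh(cz^2),\,z^2)$ has unit density, and its IGE rate is $c|w^2|$ for a.e. direction $w=(w^1,w^2)$. The association of zero curvature with logarithmic growth in Ref. [1] therefore depends on the chart. By contrast, Theorem 1 shows that growth on the hyperbolic plane is at least linear in every admissible chart.

## IV. Final Remarks

We have shown that the Lyapunov spectrum, and in class (A) the KS entropy, determines the smallest growth rate of the IGE. Table I collects the results.

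| Manifold | Minimal IGE rate | Optimal chart |
|---|---|---|
| Class (A) | $h(w)$, with mean $h_{\rm KS}$ | Constructed in Lemma 2 |
| Class (B) | $-\alpha(H_\infty)$ | $(\nu,a)$, with $\alpha$ as a coordinate |
| Uncorrelated Gaussian | $\sum_k\kappa_k$ | $(\mu_k,\sigma_k)$ |
| Elliptical | $\sum_j(2j-n)\kappa_j$ | $(\mu_i,\sigma_i,r_{ij})$ |
| Full Gaussian | $\frac12\sum_j(2j-n)\sqrt{\omega_j}$ | $(\mu_i,\sigma_i,r_{ij})$ |

*Table I. Almost sure minimal growth rates of the IGE over admissible charts.*

The results have definite limits. The restriction to almost every geodesic is necessary, since a geodesic along which one coordinate is constant has $V_w\equiv0$. The lower bound uses the factorization of the Fisher density. In class (B) no compact quotient is assumed, so $h$ is Pesin's sum of exponents rather than the entropy of an invariant probability measure. The relations of the IGE to the Boltzmann and von Neumann entropies, also raised in Ref. [1], are not addressed here.
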